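\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}

\newcommand\pa{\partial}
\newcommand\cC{\mathcal C}
\newcommand\cQ{\mathcal Q}
\newcommand\CI{\mathcal C^{\infty}}
\newcommand\bbR{\mathbb R}
\newcommand\Dom{\operatorname{Dom}}
\newcommand\supp{\operatorname{supp}}
\newcommand\osc{\operatorname{osc}}
\renewcommand\Re{\operatorname{Re}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{Holomorphic Wright-Fisher Semi-groups in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Epstein and Mazzeo showed that a Wright-Fisher operator on $[0,1]$ with smooth
coefficients generates a strongly continuous semi-group on each space $\cC^m$.
We prove that a generalized Kimura operator on any compact manifold with corners
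generates a compact semi-group on $\cC^m$ that is holomorphic of angle $\pi/2$,
and we estimate the gradient of its resolvent. The drift is only required to
point weakly inward. For $m\geq1$ the coefficients are assumed to be $\cC^m$.
For $m=0$ a modulus of continuity $o(1/\log(1/r))$ suffices, and the result
becomes false if $o$ is replaced by $O$. In particular, the martingale problem
is well posed under this condition, which is weaker than H\"older or Dini
continuity.
\end{abstract}

\section{Introduction}
Let $P$ be a compact $d$-dimensional manifold with corners, in the sense of
\cite[Chapter 2]{EM2}. We use charts onto relatively open subsets of $[0,1)^d$;
coordinates along a boundary stratum are translated so as to be positive. We
study operators that in each chart take the form
\begin{equation}\label{eq:L}
L=\sum_{i}a_i\,x_i\pa_i^2+\sum_{i\neq j}a_{ij}\,x_ix_j\pa_i\pa_j+\sum_i b_i\,\pa_i,
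\end{equation}
with real continuous \emph{coefficients} $a_i$, $a_{ij}=a_{ji}$, $b_i$. Put
$g_{ii}=a_i$, and $g_{ij}=\sqrt{x_ix_j}\,a_{ij}$ for $i\neq j$. We always assume
that
\begin{equation}\label{eq:hyp}
(g_{ij})\text{ is positive definite at every point},\qquad
b_i\geq0\text{ where }x_i=0.
\end{equation}
Except in \S~\ref{s.sharp}, we also assume that the coefficients locally have a
modulus of continuity $\omega$ satisfying the Dini-Lipschitz condition
\begin{equation}\label{eq:DL}
\lim_{r\to0^+}\omega(r)\log(1/r)=0.
\end{equation}

With smooth coefficients these are the generalized Kimura operators of
\cite{EM2}, and for $P=[0,1]$ the generalized Wright-Fisher operators of
\cite{EM1}. The example that matters most in population genetics is
\begin{equation}\label{eq:Kim}
\sum_{i,j=1}^dx_i(\delta_{ij}-x_j)\pa_i\pa_j+\sum_{i=1}^db_i(x)\pa_i
\end{equation}
on the simplex of frequencies of $d+1$ alleles, where the drift accounts for
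mutation and selection. Mutation rates can be zero, so it is important that
\eqref{eq:hyp} lets $b_i$ vanish on part of the face $x_i=0$.

The main theorem of Epstein and Mazzeo in \cite{EM1} (Theorem 1 of the arXiv
version) concerns $P=[0,1]$ and smooth coefficients. It states that the solution
operators $\cQ_t$ of $\pa_tu=Lu$ form a positivity preserving, strongly
continuous semi-group on every $\cC^m([0,1])$. We strengthen the conclusion,
remove the restriction on the dimension, and weaken the regularity hypothesis.
Let $A$ be the closure in $\cC^0(P)$ of $L$ acting on $\CI(P)$. We prove that
$u=(\lambda-A)^{-1}f$ exists and satisfies
\begin{equation}\label{eq:intro}
|\lambda|\,\|u\|_{\cC^m}+|\lambda|^{1/2}\max_{i,\,|\alpha|\leq m}
\|\sqrt{x_i}\,\pa_i\pa^\alpha u\|_{L^\infty}\leq C\|f\|_{\cC^m}
\end{equation}
for all large $\lambda$ in any sector $|\arg\lambda|\leq\theta<\pi$. Thus
$\cQ_t$ is a holomorphic semi-group of angle $\pi/2$ on $\cC^m(P)$. For $m=0$
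this requires only \eqref{eq:DL} (Theorem~\ref{thm0}), and for $m\geq1$ it
requires $\cC^m$ coefficients (Theorem~\ref{thmm}). If the product in
\eqref{eq:DL} is merely bounded, then $A$ need not generate a semi-group at all
(Proposition~\ref{p.sharp}).

Holomorphy in the supremum norm was known for operators with special structure.
Metafune \cite{Met} proved it in one dimension. Albanese and Mangino proved it
for \eqref{eq:Kim} without drift \cite{AM1}, and for operators
$\Gamma(x)\sum[\gamma_i(x_i)x_i\pa_i^2+b_i(x)\pa_i]$ on a cube, with $b_i$
H\"older of order $1/2$ in $x_i$ at $x_i=0$ \cite{AM3}. For general Kimura
operators with smooth coefficients, \cite{EM2} gives holomorphic semi-groups on
anisotropic H\"older spaces and a strongly continuous one on $\cC^0$. Heat
kernels are analyzed in \cite{EM4} when there are no corners, and in \cite{EM3}
when the drift points strictly inward. Solutions with continuous data are smooth
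for $t>0$ \cite{EM3,Pop1}, so the H\"older theory continues them to $\Re t>0$.
That argument does not bound them as $t\to0$ in a sector, which is what
\eqref{eq:intro} does. Preservation of $\cC^m$ for real $t$ is proved in various
settings in \cite{Eth76,Eth78,EP,HP}. We know of no earlier proof of
\eqref{eq:intro} for general Kimura operators, even with smooth coefficients and
$m=0$.

Rough coefficients have mostly been studied through the martingale problem.
Athreya, Barlow, Bass and Perkins \cite{ABBP} proved uniqueness for diagonal
operators with continuous coefficients and strictly inward drift, and showed
that it can fail for a drift that vanishes logarithmically. Bass and Perkins
\cite{BP} and Pop \cite{Pop2} allow the drift to vanish, but assume H\"older
conditions. Condition \eqref{eq:DL} closes the gap between these conditions and
the counterexample. Our results do not contain all of those cited:
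\cite{Met,AM3,ABBP} allow some merely continuous coefficients in their special
settings, and \cite{BP} allows small cross terms of size $\sqrt{x_ix_j}$. We make
no claim of optimality for the hypothesis on the coefficients when $m\geq1$.

The argument proceeds as follows. After some preliminaries in
\S~\ref{s.prelim}, we estimate the model operators in \S~\ref{s.model}, starting
from the explicit kernels of \cite{EM1}. In \S~\ref{s.param} we freeze
coefficients and patch the model resolvents together, in the manner of
\cite{EM2,AM3}. In several variables the second derivatives of a model resolvent
are not bounded in the supremum norm, so the error cannot be removed by a Neumann
series on $\cC^0$. The loss is only logarithmic, however, and \eqref{eq:DL}
compensates for it, as in the Dini-Lipschitz test for Fourier series. The main
step is \S~\ref{s.iter}. There we split the data along a doubly exponential
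sequence of scales, a device familiar from the Nash-Moser method, and treat each
piece with its own spectral parameter. In \S~\ref{s.res} the maximum principle
takes us from H\"older data to continuous data. Higher derivatives and long-time
behavior are treated in \S~\ref{s.cm}, and the counterexample in
\S~\ref{s.sharp}. A kernel estimate is deferred to the Appendix. The Schauder
theory of \cite{EM2} is used once, and only for $m\geq1$.

\begin{remark}[Notation]\label{r.not}
Functions are complex valued, and $\|\cdot\|$ is the supremum norm. For
$\pi/2<\theta<\pi$ and $\Lambda\geq1$ we set
\[
\Sigma(\theta,\Lambda)=\{\lambda:\ |\arg\lambda|\leq\theta,\ |\lambda|\geq\Lambda\}.
\]
A semi-group is \emph{holomorphic of angle $\pi/2$} if it extends
holomorphically to $\Re t>0$ and is strongly continuous at $0$ in each sector
$|\arg t|\leq\phi<\pi/2$. A densely defined operator generates such a semi-group
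if, for every $\theta$, its resolvent exists and is $O(1/|\lambda|)$ on some
$\Sigma(\theta,\Lambda)$; apply \cite[Theorem II.4.6]{EN} to a translate.
\end{remark}

\section{Coordinates, smoothing and the maximum principle}\label{s.prelim}
Fix finitely many charts, and in each a compact coordinate box $K_l$, so that
the interiors $K_l^\circ$ relative to $P$ cover $P$. Fix real
$\zeta_l\in\CI_c(K_l^\circ)$ with $\sum\zeta_l^2=1$. For $u\in\cC^m(P)$ define
\[
\|u\|_{\cC^m}=\max_{l,\,|\alpha|\leq m}\sup_{K_l}|\pa^\alpha u|,\qquad
[u]_m=\max_{l,\,i,\,|\alpha|\leq m}\|\sqrt{x_i}\,\pa_i\pa^\alpha u\|_{L^\infty(K_l)}.
\]
Equivalently, $2[u]_m\in[0,\infty]$ is the largest of the Lipschitz constants of
the $\pa^\alpha u$ on the $K_l$ for the distance
$\sum_i|\sqrt{x_i}-\sqrt{y_i}|$. Hence $[\,\cdot\,]_m$ is lower semicontinuous
on $\cC^m(P)$, and sets on which $\|u\|_{\cC^m}+[u]_m$ is bounded are precompact
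in $\cC^m(P)$.

Choose $\kappa>0$ so that on each $K_l$ we have $(g_{ij})\geq\kappa$ and the
coefficients are bounded by $1/\kappa$. Let $\omega$ be a common nondecreasing
modulus of continuity for them there, for the distance $\max_i|x_i-y_i|$. We may
assume that $\omega(r)\geq\sqrt r$. Until the end of \S~\ref{s.res}, constants
depend only on $\theta$, $\kappa$, $\omega$ and the choices made in this section,
unless we say otherwise.

Near any point, and after a permutation of the indices, two charts are related
by $x_i'=h_ix_i$ with $h_i$ smooth and positive. Therefore
$\pa_i=c_i\pa_i'+\sum_{j\neq i}c_{ij}x_j'\pa_j'$ with smooth $c_i,c_{ij}$. It
follows that $\max_i\sqrt{x_i}|\pa_iu|$ changes by a bounded factor from one box
to another. It also follows that each of the operators
\begin{equation}\label{eq:D}
x_i\pa_i^2,\qquad x_ix_j\pa_i\pa_j,\qquad\pa_i
\end{equation}
is a smooth linear combination of their counterparts in the other chart.
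Moreover $b_i'=L(h_ix_i)=h_ib_i$ where $x_i=0$. So our hypotheses do not depend
on the chart.

Embed $P$ smoothly in a Euclidean space, and write
\[
\osc(f,r)=\sup\{|f(p)-f(p')|:\ p,p'\in P,\ |p-p'|\leq r\}.
\]
After a dilation, any two points at distance $r\leq1$ lie in a common $K_l$,
where their coordinates differ by at most $r$. Thus
\begin{equation}\label{eq:osc}
\osc(f,r)\leq Cr\|f\|_{\cC^1},\qquad\osc(f,r)\leq C\sqrt r\,[f]_0
\qquad(0<r\leq1).
\end{equation}
Take a smooth nonnegative partition of unity on the Euclidean space, formed by
the lattice translates of one function whose support has diameter at most $1$.
Let $\{\varphi_j\}$ be its dilate by the factor $r\leq1$. Set
$S_rf=\sum f(p_j)\varphi_j\in\CI(P)$, where the sum runs over the supports that
meet $P$, and $p_j\in P\cap\supp\varphi_j$. Since $S_r$ preserves constants,
\begin{equation}\label{eq:S}
\begin{gathered}
\|S_rf\|\leq\|f\|,\qquad\|S_rf-f\|\leq\osc(f,r),\\
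|\pa^\alpha S_rf|\leq Cr^{-3}\osc(f,r)\ \text{ on }K_l,\text{ for }1\leq|\alpha|\leq3.
\end{gathered}
\end{equation}

The next two lemmas are standard. Neither uses \eqref{eq:DL}.

\begin{lemma}\label{l.max}
The operator $L$ on $\CI(P)$ has a closure $A$ in $\cC^0(P)$. For $\sigma>0$ and
$u\in\Dom(A)$ we have $\sigma\|u\|\leq\|(\sigma-A)u\|$. If $(\sigma-A)u\geq0$,
then $u\geq0$.
\end{lemma}
\begin{proof}
Let a real $u\in\CI(P)$ attain its maximum at $p$. If $x_i(p)=0$, then
$b_i\pa_iu\leq0$ at $p$, and the second order terms involving $\pa_i$ vanish
there. In the remaining variables the gradient vanishes and the Hessian is
nonpositive. Hence $Lu(p)\leq0$, and so
$\sigma\max u\leq\max(\sigma-L)u$. Applied to the functions $\Re(e^{is}u)$, this
shows that $L$ is dissipative. Being densely defined, it is closable. The
inequalities pass to the closure and give both claims.
\end{proof}

\begin{lemma}\label{l.conn}
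Let $\Sigma$ be a connected set that meets the resolvent set of a closed
operator. If the resolvent is bounded on the intersection, then $\Sigma$ lies in
the resolvent set.
\end{lemma}
\begin{proof}
The intersection is open in $\Sigma$. It is also closed in $\Sigma$, because the
norm of the resolvent is at least the reciprocal of the distance to the spectrum.
\end{proof}

\section{The model operators in complex time}\label{s.model}
\subsection{The half-line}
For $b\geq0$ and $\Re t>0$ let
\[
k^b_t(x,dy)=t^{-b}y^{b-1}e^{-\frac{x+y}t}\psi_b\Big(\frac{xy}{t^2}\Big)dy,
\qquad\psi_b(z)=\sum_{j=0}^\infty\frac{z^j}{j!\,\Gamma(j+b)}.
\]
When $b=0$ we read $1/\Gamma(0)$ as $0$ and add the atom $e^{-x/t}\delta_0(dy)$.
For $f\in\CI_c([0,\infty))$ the function $T^b_tf(x)=\int f(y)\,k^b_t(x,dy)$ is
smooth in $(x,t)$ and holomorphic in $t$. We quote the following facts from
\cite[\S\S 6--7]{EM1}. For $t>0$ the $k^b_t(x,\cdot)$ are probability measures,
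$T^b_tf\to f$ as $t\to0^+$, and
\begin{equation}\label{eq:EM}
\pa_tT^b_tf=(x\pa_x^2+b\pa_x)T^b_tf,\qquad\pa_xT^b_tf=T^{b+1}_tf'.
\end{equation}
By analytic continuation, \eqref{eq:EM} holds for $\Re t>0$. Estimates of the
following kind appear in \cite{EM2,AM2}; we include a short proof.

\begin{lemma}\label{l.1d}
Let $0\leq b\leq B$ and $|\arg t|\leq\phi<\pi/2$. Then $u=T^b_tf$ satisfies
\[
\|u\|+|t|^{1/2}\|\sqrt x\,u'\|+|t|\,\|u'\|+|t|\,\|xu''\|\leq C_{B,\phi}\|f\|.
\]
\end{lemma}
\begin{proof}
The bound for $\|u\|$ is proved in the Appendix. From $\psi_b'=\psi_{b+1}$ we get
$u'=t^{-1}(T^{b+1}_tf-T^b_tf)$, which bounds $u'$. Cauchy's estimate in a
slightly larger sector gives $|t|\,\|\pa_tu\|\leq C\|f\|$, which bounds
$xu''=\pa_tu-bu'$. Finally, Taylor's formula gives
$|u'(x)|\leq2h^{-1}\|u\|+h\sup_{[x,\infty)}|u''|$, and we take $h=\sqrt{x|t|}$.
\end{proof}

\subsection{Products}
Split $\{1,\dots,d\}$ into sets $I$ and $J$, and let
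$X_I=[0,\infty)^I\times\bbR^J$. Put $s_i=\sqrt{x_i}$ for $i\in I$, and let
$s_j\in(0,1]$ be constants for $j\in J$. The model operators are
\begin{equation}\label{eq:model}
\bar L=\sum_{i\in I}(\bar a_ix_i\pa_i^2+\bar b_i\pa_i)
+\sum_{j,k\in J}\bar g_{jk}s_js_k\pa_j\pa_k.
\end{equation}
The barred coefficients are constants, with $0\leq\bar b_i\leq1/\kappa$. The
$\bar a_i$ and the eigenvalues of the symmetric matrix $(\bar g_{jk})$ lie in
$[\kappa,d/\kappa]$.

\begin{proposition}\label{p.model}
Let $\mu\in\Sigma(\theta,1)$ and $N\geq2$. Suppose that $f\in\CI_c(X_I)$
satisfies $\|f\|\leq M$ and $\|f\|_{\cC^3}\leq NM$. Then $(\mu-\bar L)v=f$ has a
solution $v\in\CI(X_I)$ such that, on $[0,1]^d$ and for all $i,j$,
\begin{gather}
|\mu|\,|v|+|\mu|^{1/2}|s_i\pa_iv|\leq CM,\qquad
|\mu|\,\|v\|_{\cC^3}\leq CNM,\label{eq:m1}\\
|s_is_j\pa_i\pa_jv|\leq CM\log N,\qquad
|\pa_iv|\leq CM\log N\ \text{ if }i\in I.\label{eq:m2}
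\end{gather}
The constant depends only on $d$, $\theta$ and $\kappa$.
\end{proposition}
\begin{proof}
Let $T_t$ be the tensor product of the operators
$T^{\bar b_i/\bar a_i}_{\bar a_it}$, $i\in I$, with the Gaussian semi-group of the
second sum in \eqref{eq:model}. We take $|\arg t|\leq\theta/2$.
Lemma~\ref{l.1d} bounds the total variations of the one-dimensional kernels and
of their $x$-derivatives. In the variables $x_j/s_j$, the derivatives of order
$n$ of the Gaussian kernel have total variation $O(|t|^{-n/2})$. Total variations
multiply under tensor products. Hence
\[
|T_tf|+|t|^{1/2}|s_i\pa_iT_tf|+|t|\,|s_is_j\pa_i\pa_jT_tf|\leq CM,
\]
and $|t|\,|\pa_iT_tf|\leq CM$ for $i\in I$. The second identity in \eqref{eq:EM}
gives $\|\pa^\alpha T_tf\|\leq C_\alpha\|\pa^\alpha f\|$ for every $\alpha$.

In particular $\pa_tT_tf(x)=\bar LT_tf(x)$ is bounded in the sector for each
fixed $x$. Since $T_tf(x)\to f(x)$ along the real axis, the same is true in the
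sector. Therefore
\[
v=\int e^{-\mu t}\,T_tf\,dt,\qquad\text{taken along the ray }\arg t=-\tfrac12\arg\mu,
\]
is a smooth solution. On this ray $|e^{-\mu t}|\leq e^{-c|\mu||t|}$ with
$c=\cos(\theta/2)$, and \eqref{eq:m1} follows by integration. On $[0,1]^d$ the
derivatives of $T_tf$ that correspond to \eqref{eq:m2} are bounded by
$CM\min(N,1/|t|)$. This gives \eqref{eq:m2}, because
$\int_0^\infty e^{-c\tau}\min(N,1/\tau)\,d\tau\leq C\log N$.
\end{proof}

\section{Construction of a parametrix}\label{s.param}
We now freeze the coefficients of $L$ on cubes whose size is a power of
$1/|\mu|$. We need to control both the size of the error and its modulus of
continuity.

\begin{proposition}\label{p.param}
There are constants $C,\Lambda_0$ with the following property. Let
$\mu\in\Sigma(\theta,\Lambda_0)$ and $N\geq|\mu|$, and let $f\in\CI(P)$ satisfy
$\|f\|\leq M$ and $\|f\|_{\cC^3}\leq NM$. Then there is a $u\in\CI(P)$ such that,
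with $e=f-(\mu-L)u$,
\begin{align}
|\mu|\,\|u\|+|\mu|^{1/2}[u]_0&\leq CM,\label{eq:P1}\\
\|e\|&\leq CM\,\omega(|\mu|^{-1/8})\log N,\label{eq:P2}\\
\osc(e,r)&\leq CM\big(\omega(r)\log N+N^3r\big)\quad(0<r\leq1).\label{eq:P3}
\end{align}
\end{proposition}
\begin{proof}
Let $\rho=|\mu|^{-1/4}$, which is small when $\Lambda_0$ is large. Fix a real
$\chi\in\CI_c((-1,1)^d)$ with $\sum_{n\in\mathbb Z^d}\chi(x-n)^2=1$. For
$\nu=(l,n)$ put $\chi_\nu=\zeta_l\,\chi(x/\rho-n)$ in the $l$th chart, and discard
the functions that vanish identically. Then $\sum\chi_\nu^2=1$, the supports
have bounded overlap, and $\|\chi_\nu\|_{\cC^k}\leq C\rho^{-k}$ for $k\leq3$.

Given $\nu$, pick $p=(p_1,\dots,p_d)\in\supp\chi_\nu$. Let
$I=\{i:\ p_i\leq\sqrt\rho\}$, with complement $J$. Let $L_\nu$ be the operator
\eqref{eq:model} with
\[
\bar a_i=a_i(p),\qquad\bar b_i=\max(b_i(p),0),\qquad
\bar g_{jk}=g_{jk}(p),\qquad s_j=\sqrt{p_j}.
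\]
On $\supp\chi_\nu$ we have $|x_i-p_i|\leq2\rho$ for all $i$, and so
\begin{equation}\label{eq:IJ}
x_i\leq2\sqrt\rho\quad(i\in I),\qquad
|x_j/p_j-1|\leq2\sqrt\rho\leq\tfrac12\quad(j\in J).
\end{equation}
Thus $\chi_\nu f$ extends by zero to an element of $\CI_c(X_I)$, and
$\|\chi_\nu f\|_{\cC^3}\leq C\rho^{-3}NM\leq N^2M$. Proposition~\ref{p.model},
with $N^2$ in place of $N$, provides a solution of
$(\mu-L_\nu)v_\nu=\chi_\nu f$. We set $u=\sum\chi_\nu v_\nu$. Then
\eqref{eq:m1} and \eqref{eq:IJ} give \eqref{eq:P1}, and also
\begin{equation}\label{eq:C3}
|\mu|\,\|u\|_{\cC^3}\leq C\rho^{-3}N^2M\leq CN^3M.
\end{equation}

The error is
\[
e=\sum_\nu\big(\chi_\nu(L-L_\nu)v_\nu+[L,\chi_\nu]v_\nu\big).
\]
If $D$ is one of the operators \eqref{eq:D}, then on $\supp\chi_\nu$
\begin{equation}\label{eq:comm}
|[D,\chi_\nu]v_\nu|\leq C\rho^{-2}|v_\nu|+C\rho^{-1}\max_i\sqrt{x_i}\,|\pa_iv_\nu|
\leq C\rho M.
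\end{equation}
The same bound therefore holds for $[L,\chi_\nu]v_\nu$. We next examine the terms
of $(L-L_\nu)v_\nu$ on $\supp\chi_\nu$, recalling that
$\omega(\sqrt\rho)\geq\rho^{1/4}$.

The second order part of $L$ is $\sum_{i,j}g_{ij}\sqrt{x_ix_j}\,\pa_i\pa_j$. By
\eqref{eq:IJ}, an off-diagonal entry $g_{ij}$ with an index in $I$ is
$O(\rho^{1/4})$, and $\sqrt{x_j}=s_j(1+O(\sqrt\rho))$ for $j\in J$. Every entry
differs from its value at $p$ by $O(\omega(\sqrt\rho))$. So the second order part
of $L-L_\nu$ is a combination of the operators $s_is_j\pa_i\pa_j$ with
coefficients $O(\omega(\sqrt\rho))$.

Let $i\in I$. For small $\rho$ the $i$th side of $K_l$ must begin at $0$, so the
projection of $p$ to $\{x_i=0\}$ lies in $K_l$. By \eqref{eq:hyp},
$b_i(p)\geq-\omega(\sqrt\rho)$. Hence $|b_i-\bar b_i|\leq2\omega(\sqrt\rho)$.

For $j\in J$ we have $s_j\geq\rho^{1/4}$, so \eqref{eq:m1} gives
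\begin{equation}\label{eq:dj}
|\pa_jv_\nu|\leq C\rho^{-1/4}|\mu|^{-1/2}M\leq C\rho M.
\end{equation}
Combining these observations with \eqref{eq:m2}, we obtain \eqref{eq:P2}.

Finally, \eqref{eq:m2}, \eqref{eq:comm} and \eqref{eq:dj} show that
$|D(\chi_\nu v_\nu)|\leq CM\log N$ for each operator $D$ in \eqref{eq:D}. By
\S~\ref{s.prelim} this remains true in the other charts. Hence
$|Du|\leq CM\log N$ on every $K_l$. By \eqref{eq:C3}, the functions $Du$, $\mu u$
and $f$ have $\cC^1$ norms at most $CN^3M$ there. On $K_l$ the function $Lu$ is a
sum of products $a\,Du$, where $a$ is bounded and has modulus of continuity
$\omega$. This proves \eqref{eq:P3}.
\end{proof}

\section{Removal of the error term}\label{s.iter}
In this section we solve $(\lambda-A)u=f$ exactly for H\"older continuous $f$.
Write
\[
H(f)=\sup_{0<r\leq1}r^{-1/3}\osc(f,r).
\]

\begin{proposition}\label{p.iter}
There are constants $C,\Lambda$ such that, whenever
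$\lambda\in\Sigma(\theta,\Lambda)$ and $H(f)<\infty$, the equation
$(\lambda-A)u=f$ has a solution $u\in\Dom(A)$ with
\begin{equation}\label{eq:iter}
|\lambda|\,\|u\|+|\lambda|^{1/2}[u]_0\leq C\big(\|f\|+|\lambda|^{-1}H(f)\big).
\end{equation}
\end{proposition}
\begin{proof}
Let $w\geq8$ be a number to be chosen, and let $q=2w$. The constants $C$ in this
proof are independent of $w$ and of $\lambda$, provided $|\lambda|$ is large.
For $k\geq0$ put $r_k=|\lambda|^{-2q^k}$. For fixed $w$, the quantities
\[
\epsilon=\sup_{0<r\leq|\lambda|^{-1/8}}\omega(r)\log(1/r),\qquad
\delta=\sum_{j\geq1}w^jr_j^{1/4}
\]
tend to zero as $|\lambda|\to\infty$. We use the norm
\[
\|f\|_*=\|f\|+\sum_{j\geq1}w^j\osc(f,r_j).
\]
For $j\geq1$ we have $r_j^{1/12}\leq|\lambda|^{-1}$. So when $\delta\leq1$,
\begin{equation}\label{eq:starH}
\|f\|_*\leq\|f\|+|\lambda|^{-1}H(f).
\end{equation}
We claim that, for suitable $w$ and all large $|\lambda|$, every $f$ with
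$\|f\|_*<\infty$ admits a $u\in\Dom(A)$ with
\begin{equation}\label{eq:claim}
|\lambda|\,\|u\|+|\lambda|^{1/2}[u]_0\leq C\|f\|_*,\qquad
\|f-(\lambda-A)u\|_*\leq\tfrac12\|f\|_*.
\end{equation}
The proposition follows by applying the claim to the successive remainders and
summing, since $A$ is closed and $[\,\cdot\,]_0$ is lower semicontinuous.

\medskip\noindent\emph{The approximate solution.}
Let $M_0=\|f\|$ and $M_k=\osc(f,r_k)$ for $k\geq1$, so that
$\|f\|_*=\sum w^kM_k$. We have the uniformly convergent expansion
$f=\sum_{k\geq0}f_k$, where
\[
f_0=S_{r_1}f,\qquad f_k=S_{r_{k+1}}f-S_{r_k}f\quad(k\geq1).
\]
Put $N_k=r_{k+1}^{-4}$. By \eqref{eq:S},
\[
\|f_k\|\leq2M_k,\qquad\|f_k\|_{\cC^3}\leq Cr_{k+1}^{-3}M_k\leq2N_kM_k.
\]
Let $\mu_0=\lambda$, and let $\mu_k=|\lambda|^{q^k}$ for $k\geq1$. Then
$|\mu_k|=r_k^{-1/2}\leq N_k$ for all $k$. Proposition~\ref{p.param}, applied to
$f_k$, $\mu_k$ and $N_k$, gives a function $u_k$ with error $e_k$, and
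\[
(\lambda-L)u_k=f_k-e_k-h_k,\qquad h_k=(\mu_k-\lambda)u_k.
\]
By \eqref{eq:P1}, the series $u=\sum u_k$ converges uniformly and satisfies the
first inequality in \eqref{eq:claim}.

\medskip\noindent\emph{The errors $e_k$.}
Since $\log N_k=8q^{k+1}\log|\lambda|$, estimate \eqref{eq:P2} gives
$\|e_k\|\leq Cq\epsilon M_k$. Hence $\|e_k\|$ and the terms of $\|e_k\|_*$ with
$j\leq k+1$ add up to at most $Cq\epsilon w^{k+1}M_k$. For $j\geq k+2$ we have
$r_{k+1}\geq r_j^{1/q}$. As $q\geq16$,
\[
N_k^3r_j\leq r_j^{1-12/q}\leq r_j^{1/4},\qquad
\omega(r_j)\log N_k\leq4\epsilon q^{k+1-j}.
\]
We insert these bounds in \eqref{eq:P3} and use
$\sum_{j\geq k+2}w^jq^{k+1-j}=w^{k+1}$. The result is
\begin{equation}\label{eq:ek}
\|e_k\|_*\leq C(qw\epsilon+\delta)\,w^kM_k.
\end{equation}

\medskip\noindent\emph{The errors $h_k$.}
These are not small in the supremum norm, but they vary on a coarser scale than
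$f_k$, and coarser scales carry less weight. We have $h_0=0$. For $k\geq1$,
\eqref{eq:P1} gives $\|h_k\|\leq CM_k$. So $\|h_k\|$ and the terms with
$j\leq k-1$ add up to at most $Cw^{k-1}M_k$. For $j\geq k$, \eqref{eq:P1} and
\eqref{eq:osc} give
\[
\osc(h_k,r_j)\leq C(|\mu_k|r_j)^{1/2}M_k\leq Cr_j^{1/4}M_k.
\]
Therefore
\begin{equation}\label{eq:hk}
\|h_k\|_*\leq C(w^{-1}+\delta)\,w^kM_k.
\end{equation}

\medskip
It follows that $\sum(\lambda-L)u_k$ converges uniformly. Thus $u\in\Dom(A)$, and
by \eqref{eq:ek} and \eqref{eq:hk},
\[
\|f-(\lambda-A)u\|_*\leq C_1(w^{-1}+qw\epsilon+\delta)\|f\|_*,
\]
with $C_1$ independent of $w$ and $\lambda$. First choose $w=\max(8,4C_1)$. Then
choose $\Lambda$ so large that $\delta\leq1$ and
$C_1(qw\epsilon+\delta)\leq1/4$ for $|\lambda|\geq\Lambda$. This proves
\eqref{eq:claim}.
\end{proof}

\section{The resolvent on $\cC^0$}\label{s.res}
By Proposition~\ref{p.iter} the range of $\Lambda-A$ is dense, and by
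Lemma~\ref{l.max} it is closed. The Lumer-Phillips theorem shows that $A$
generates a contraction semi-group $\cQ_t$ on $\cC^0(P)$. It preserves constants
and, by Lemma~\ref{l.max}, positivity. Write $R(\lambda)=(\lambda-A)^{-1}$, so
that $\|\sigma R(\sigma)\|\leq1$ for $\sigma>0$. This last bound lets us remove
the term $H(f)$ from \eqref{eq:iter}.

\begin{lemma}\label{l.H}
Every $v\in\Dom(A)$ satisfies $H(v)\leq C(\|v\|+\|Av\|)$.
\end{lemma}
\begin{proof}
Suppose first that $H(v)<\infty$. For $\sigma\geq\Lambda$ write
$v=\sigma R(\sigma)v-R(\sigma)Av$. We apply \eqref{eq:iter} and \eqref{eq:osc} to
the first term, and the contraction bound to the second:
\[
\osc(v,r)\leq C(\sigma r)^{1/2}\big(\|v\|+\sigma^{-1}H(v)\big)+2\sigma^{-1}\|Av\|.
\]
For $r\leq\Lambda^{-3}$ we can take $\sigma=r^{-1/3}$, which gives
\[
r^{-1/3}\osc(v,r)\leq C\|v\|+2\|Av\|+Cr^{1/3}H(v).
\]
Fix $r_*\leq\Lambda^{-3}$ with $Cr_*^{1/3}\leq1/2$. For $r>r_*$ the left side is
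at most $2r_*^{-1/3}\|v\|$. Taking the supremum over $r$ and absorbing $H(v)/2$,
we obtain the inequality.

In general, write $v=R(\Lambda)f$ and approximate $f$ uniformly by smooth
functions $f_n$. Then $R(\Lambda)f_n\to v$ in the graph norm, and
$H(R(\Lambda)f_n)<\infty$ by \eqref{eq:iter} and \eqref{eq:osc}. The inequality
passes to the limit.
\end{proof}

\begin{theorem}\label{thm0}
Let $L$ satisfy \eqref{eq:L}, \eqref{eq:hyp} and \eqref{eq:DL}. Then $A$
generates a positivity preserving contraction semi-group $\cQ_t$ on $\cC^0(P)$,
which is holomorphic of angle $\pi/2$ and compact for $\Re t>0$. For every
$\theta\in(\pi/2,\pi)$ there are constants $C,\Lambda$ such that
$\Sigma(\theta,\Lambda)$ lies in the resolvent set of $A$, and there
\begin{equation}\label{eq:res0}
|\lambda|\,\|R(\lambda)f\|+|\lambda|^{1/2}[R(\lambda)f]_0\leq C\|f\|.
\end{equation}
For $0<|t|\leq1$ and $|\arg t|\leq\phi<\pi/2$,
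\begin{equation}\label{eq:sg0}
\|\cQ_tf\|+|t|^{1/2}[\cQ_tf]_0+|t|\,\|A\cQ_tf\|\leq C_\phi\|f\|.
\end{equation}
The constants depend on $L$ only through $\kappa$ and $\omega$.
\end{theorem}
\begin{proof}
Let $f\in\cC^0(P)$ and $\sigma\geq\Lambda$, and put $F_\sigma=\sigma R(\sigma)f$.
Then $\|F_\sigma\|\leq\|f\|$ and $\|AF_\sigma\|\leq2\sigma\|f\|$. By
Lemma~\ref{l.H},
\begin{equation}\label{eq:F}
\|F_\sigma\|+\sigma^{-1}H(F_\sigma)\leq C\|f\|.
\end{equation}
The resolvent identity reads $R(\sigma)f-R(2\sigma)f=R(2\sigma)F_\sigma$. By
\eqref{eq:iter} and \eqref{eq:F}, the seminorm $[\,\cdot\,]_0$ of this function is
at most $C\sigma^{-1/2}\|f\|$. Summing over $\sigma,2\sigma,4\sigma,\dots$ gives
$[R(\sigma)f]_0\leq C\sigma^{-1/2}\|f\|$. This is \eqref{eq:res0} on the real
axis.

Now let $\lambda\in\Sigma(\theta,\Lambda)$ and $\sigma=|\lambda|$. By
Proposition~\ref{p.iter} and \eqref{eq:F}, there is a $v\in\Dom(A)$ with
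\[
(\lambda-A)v=(1-\lambda/\sigma)F_\sigma,\qquad
|\lambda|\,\|v\|+|\lambda|^{1/2}[v]_0\leq C\|f\|.
\]
Then $u=R(\sigma)f+v$ solves $(\lambda-A)u=f$ and obeys the same estimate. So
\eqref{eq:res0} holds at each point of $\Sigma(\theta,\Lambda)$ that lies in the
resolvent set. By Lemma~\ref{l.conn}, every point does.

Holomorphy follows from Remark~\ref{r.not}, and with it the bounds on the first
and third terms of \eqref{eq:sg0}. For the second term, apply \eqref{eq:res0} to
$\cQ_tf=R(\sigma)(\sigma-A)\cQ_tf$ with $\sigma=\Lambda/|t|$. Compactness follows
from \eqref{eq:sg0} and the semi-group law.
\end{proof}

Let $\pi_t(p)$ denote the probability measure that represents $f\mapsto\cQ_tf(p)$.

\begin{corollary}
Under the hypotheses of Theorem~\ref{thm0}, the martingale problem for
$(L,\CI(P))$ is well posed. For $x,y\in K_l$ and $0<t\leq1$, its transition
probabilities satisfy
\[
\|\pi_t(x)-\pi_t(y)\|_{\mathrm{TV}}\leq Ct^{-1/2}\sum_i|\sqrt{x_i}-\sqrt{y_i}|.
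\]
\end{corollary}
\begin{proof}
The martingale problem is well posed for any operator whose closure generates a
Feller semi-group on a compact metric space
\cite[Chapter 4, Theorems 2.7 and 4.1]{EK}. The estimate is the bound on
$[\cQ_tf]_0$ in \eqref{eq:sg0}.
\end{proof}

\section{The semi-group on $\cC^m$ and its long-time behavior}\label{s.cm}
In this section $m\geq1$ and the coefficients are $\cC^m$. Constants may now
depend on $m$ and on a bound for the $\cC^m$ norms of the coefficients on the
$K_l$. Such a bound also provides a modulus $\omega$. As in \cite[\S 11]{EM1}, we
use the fact that differentiating the equation increases the inward drift.

\begin{lemma}\label{l.apriori}
There are constants $C,\Lambda$ such that, for $u\in\CI(P)$ and
$\lambda\in\Sigma(\theta,\Lambda)$,
\begin{equation}\label{eq:apriori}
|\lambda|\,\|u\|_{\cC^m}+|\lambda|^{1/2}[u]_m\leq C\|(\lambda-L)u\|_{\cC^m}.
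\end{equation}
\end{lemma}
\begin{proof}
Fix $l$ and $|\alpha|\leq m$. Choose $0\leq\eta\in\CI_c(K_l^\circ)$ equal to $1$
near $\supp\zeta_l$, and set
\[
L'=L+\eta\sum_i\alpha_ia_i\pa_i.
\]
The added vector field is $\cC^1$ and inward pointing, so Theorem~\ref{thm0}
applies to $L'$.

Near $\supp\zeta_l$, the difference $\pa^\alpha Lu-L'\pa^\alpha u$ is a sum of
bounded multiples of $\pa^\beta u$ and of $x_i\pa_i\pa^\beta u$, with
$|\beta|\leq m$. To see this, note that the only terms of $[\pa^\alpha,L]u$ of
order greater than $|\alpha|$ are
\[
\alpha_k\,\pa_k(a_ix_i)\,\pa_i^2\pa^{\alpha-\mathbf e_k}u
\qquad\text{and}\qquad
\alpha_k\,\pa_k(a_{ij}x_ix_j)\,\pa_i\pa_j\pa^{\alpha-\mathbf e_k}u.
\]
When the coefficients are expanded by the product rule, each resulting term
retains a factor $x_i$ or $x_j$, with the exception of
$\alpha_ia_i\pa_i\pa^\alpha u$. These exceptional terms are the ones included in
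$L'$.

The commutator $[L',\zeta_l]\pa^\alpha u$ is a sum of the same kind. With
$f=(\lambda-L)u$, estimate \eqref{eq:res0} for $L'$ therefore gives
\[
|\lambda|\,\|\zeta_l\pa^\alpha u\|+|\lambda|^{1/2}[\zeta_l\pa^\alpha u]_0
\leq C\big(\|f\|_{\cC^m}+\|u\|_{\cC^m}+[u]_m\big).
\]
Let $U$ and $V$ be the maxima over $l$ and $\alpha$ of
$\|\zeta_l\pa^\alpha u\|$ and $[\zeta_l\pa^\alpha u]_0$. At each point some
$|\zeta_l|$ exceeds a fixed positive constant. By \S~\ref{s.prelim}, it follows
that $\|u\|_{\cC^m}\leq CU$ and $[u]_m\leq C(U+V)$. Hence
\[
|\lambda|U+|\lambda|^{1/2}V\leq C(\|f\|_{\cC^m}+U+V).
\]
For large $|\lambda|$ the last two terms can be absorbed, and \eqref{eq:apriori}
follows.
\end{proof}

To pass from an a priori estimate to existence we quote one result from
\cite[\S 1.4 and Chapter 11]{EM2}. If the coefficients are smooth, $k\geq0$ and
$0<\gamma<1$, then for all large $\sigma>0$ the operator $\sigma-L$ maps the
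anisotropic H\"older space $\cC^{k,2+\gamma}_{\mathrm{WF}}(P)$ onto
$\cC^{k,\gamma}_{\mathrm{WF}}(P)$. We need only the consequence that, for smooth
coefficients,
\begin{equation}\label{eq:book}
\CI(P)\subset(\sigma-L)\,\cC^{m+2}(P)\quad\text{for all large }\sigma>0.
\end{equation}

\begin{theorem}\label{thmm}
Let $m\geq1$, and let $L$ satisfy \eqref{eq:L} and \eqref{eq:hyp} with $\cC^m$
coefficients. Then $\cQ_t$ restricts to a strongly continuous semi-group on
$\cC^m(P)$, which is holomorphic of angle $\pi/2$ and compact for $\Re t>0$. For
every $\theta\in(\pi/2,\pi)$ there are constants $C,\Lambda$ such that, on
$\Sigma(\theta,\Lambda)$,
\begin{equation}\label{eq:resm}
|\lambda|\,\|R(\lambda)f\|_{\cC^m}+|\lambda|^{1/2}[R(\lambda)f]_m\leq C\|f\|_{\cC^m}.
\end{equation}
For $0<|t|\leq1$ and $|\arg t|\leq\phi<\pi/2$,
\[
\|\cQ_tf\|_{\cC^m}+|t|^{1/2}[\cQ_tf]_m+|t|\,\|A\cQ_tf\|_{\cC^m}\leq C_\phi\|f\|_{\cC^m}.
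\]
\end{theorem}
\begin{proof}
Suppose first that the coefficients are smooth. Let $B$ be the closure in
$\cC^m(P)$ of $L$ acting on $\CI(P)$. It is a restriction of $A$, its domain
contains $\cC^{m+2}(P)$, and \eqref{eq:apriori} extends to this domain. For large
$\sigma>0$ the operator $\sigma-B$ is therefore injective with closed range, and
by \eqref{eq:book} it is onto. By Lemma~\ref{l.conn}, its resolvent set contains
$\Sigma(\theta,\Lambda)$. This proves \eqref{eq:resm}, with the constants of
Lemma~\ref{l.apriori}.

In general, approximate the coefficients on each $K_l$ by polynomials in the
$\cC^m$ norm. Add to the approximations of the $b_i$ constants that tend to zero,
so as to preserve \eqref{eq:hyp}. Patch the resulting operators with the
partition $\{\zeta_l^2\}$. For large $n$ this gives operators $L_n$ that satisfy
\eqref{eq:L} and \eqref{eq:hyp}, whose coefficients are smooth and converge in
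$\cC^m$ to those of $L$. Their resolvents $R_n(\lambda)$ satisfy \eqref{eq:res0}
and \eqref{eq:resm} with $C,\Lambda$ independent of $n$. We take $\Lambda$ large
enough for Theorem~\ref{thm0} to apply to $L$ as well.

For $\varphi\in\CI(P)$ we have, uniformly on $P$,
\[
R_n(\lambda)(\lambda-L)\varphi=\varphi+R_n(\lambda)(L_n-L)\varphi\longrightarrow\varphi.
\]
Since $(\lambda-L)\CI(P)$ is dense in $\cC^0(P)$, it follows that
$R_n(\lambda)f\to R(\lambda)f$ uniformly for every continuous $f$. If
$f\in\cC^m(P)$, the sequence is precompact in $\cC^m(P)$ by \eqref{eq:resm}, so it
converges there. This proves \eqref{eq:resm} for $L$.

Let $A_m$ be the restriction of $A$ to those $u\in\Dom(A)$ for which $u$ and $Au$
lie in $\cC^m(P)$. Its domain contains $\CI(P)$, and so is dense in $\cC^m(P)$.
Its resolvent on $\Sigma(\theta,\Lambda)$ is the restriction of $R(\lambda)$. By
Remark~\ref{r.not}, $A_m$ generates a holomorphic semi-group of angle $\pi/2$. By
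uniqueness of Laplace transforms, this is the restriction of $\cQ_t$. The
remaining assertions follow as in Theorem~\ref{thm0}.
\end{proof}

\begin{remark}
For $P=[0,1]$ and smooth coefficients, the semi-group constructed in \cite{EM1}
is generated by the closure of $L$ on $\cC^2([0,1])$; see \S 10 there. It is
therefore our $\cQ_t$, and Theorems~\ref{thm0} and~\ref{thmm} extend the main
theorem of that paper.
\end{remark}

\begin{corollary}
Let $m\geq0$, with the hypotheses of the corresponding theorem. The nullspace of
$A$ is finite dimensional, and the rest of the spectrum lies in a half-plane
$\Re\lambda\leq-\gamma_0<0$. There is a projection $\Pi$ onto the nullspace such
that, for every $\gamma<\gamma_0$,
\[
\|\cQ_tf-\Pi f\|_{\cC^m}\leq C_{m,\gamma}\,e^{-\gamma t}\|f\|_{\cC^m}\qquad(t\geq0).
\]
Here $C_{m,\gamma}$ may depend on $L$.
\end{corollary}
\begin{proof}
The resolvent of $A=A_0$ is compact. By Theorem~\ref{thm0}, each right half-plane
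contains only finitely many eigenvalues. Since $\cQ_t$ is a contraction, none has
positive real part, and $0$ is semisimple. Suppose that $Au=i\tau u$ with
$\tau\neq0$ real, and normalize so that $u(p)=\|u\|=1$. Then $\pi_t(p)$ is carried
by the set $\{u=e^{i\tau t}\}$. Hence $\|\cQ_t-\cQ_s\|=2$ for all $s\neq t$ close
to $t$, which contradicts holomorphy.

The resolvent of $A_m$ is also compact, and its generalized eigenvectors are
generalized eigenvectors of $A$. The estimate now follows from the spectral
decomposition of a compact semi-group \cite[\S V.3]{EN}. The projection is
$\lim_{t\to\infty}\cQ_t$, so it is the same for every $m$.
\end{proof}

\section{Sharpness of the continuity hypothesis}\label{s.sharp}
A drift of size $1/\log(1/x)$ was used in \cite{ABBP} to produce non-uniqueness
for a stochastic differential equation. We adapt that example, and give a direct
proof. Put $\ell(x)=\log(e/x)$, and on $[0,1]$ let
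\begin{equation}\label{eq:ex}
L=x(1-x)\pa_x^2+b(x)\pa_x,\qquad b(x)=\frac{2(1-x)}{\ell(x)}-x,\quad b(0)=0.
\end{equation}
This operator satisfies \eqref{eq:hyp}. Since $1/\ell$ is increasing and concave
near $0$, the coefficients have modulus of continuity $O(1/\log(1/r))$.

\begin{proposition}\label{p.sharp}
For the operator \eqref{eq:ex} and any $\sigma>0$, the function $f(x)=x$ is not
in the range of $\sigma-A$. In particular, $A$ does not generate a strongly
continuous semi-group on $\cC^0([0,1])$.
\end{proposition}
\begin{proof}
Let $W=(1-x)\ell^{-2}$, so that $(Wu')'=Lu/(x\ell^2)$. Note that
$\int_0^xdy/(y\ell^2)=1/\ell(x)$. The identities
\[
Au(0)=0,\qquad W(x)u'(x)=\int_0^x\frac{Au(y)}{y\,\ell(y)^2}\,dy\quad(0<x<1)
\]
hold for smooth $u$, and by passage to the limit for all $u\in\Dom(A)$. Suppose
that $(\sigma-A)u=f$. Then $u(0)=0$, and $u\geq0$ by Lemma~\ref{l.max}. Let
$U=\max_{[0,x_0]}u$, where $0<x_0<1$. Since $Au<\sigma U$ on $(0,x_0]$,
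\[
u'(x)<\frac{\sigma U\ell(x)}{1-x}\qquad(0<x\leq x_0).
\]
As $\ell$ is integrable, this gives $U\leq U/2$ when $x_0$ is small. So $u$
vanishes on $[0,x_0]$, which contradicts the strict inequality.
\end{proof}

\appendix
\section{Appendix}
\noindent\emph{Proof of the bound for $\|u\|$ in Lemma~\ref{l.1d}.}
We must bound the total variation of $k^b_t(x,\cdot)$ uniformly for $x\geq0$,
$0\leq b\leq B$ and $|\arg t|\leq\phi$. By scaling we can assume that $|t|=1$.
Let $c=\Re(1/t)$, so that $\cos\phi\leq c\leq1$. The atom present for $b=0$ has
modulus at most $1$.

Where $xy\leq1$, the power series gives
$|\psi_b(xy/t^2)|\leq1/\Gamma(b)+Cxy$. This region contributes at most
\[
c^{-b}+Cxe^{-cx}\int_0^\infty y^be^{-cy}\,dy\leq C_{B,\phi}.
\]

Where $xy>1$, put $z=\sqrt{xy}/t$. Then $\psi_b(z^2)=z^{1-b}I_{b-1}(2z)$, where
$I_\nu$ is the modified Bessel function. For $\Re z>0$, \cite[8.431.5]{GR} gives
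\[
\pi I_\nu(2z)=\int_0^\pi e^{2z\cos s}\cos(\nu s)\,ds
-\sin(\nu\pi)\int_0^\infty e^{-2z\cosh s-\nu s}\,ds.
\]
For $\nu\geq-1$ and $\Re z\geq\cos\phi$, it follows that
$|I_\nu(2z)|\leq C_\phi(\Re z)^{-1/2}e^{2\Re z}$. Hence
\[
|\psi_b(xy/t^2)|\leq C_\phi(xy)^{\frac14-\frac b2}e^{2c\sqrt{xy}}.
\]
With $\xi=\sqrt x$ and $\eta=\sqrt y$, this region contributes at most
\[
C_\phi\int_{\xi\eta>1}(\eta/\xi)^{b-\frac12}e^{-c(\xi-\eta)^2}\,d\eta.
\]
On the domain of integration,
\[
\frac\eta\xi+\frac\xi\eta=2+\frac{(\xi-\eta)^2}{\xi\eta}\leq2+(\xi-\eta)^2.
\]
The integral is therefore at most $\int_{\bbR}(2+s^2)^{B+1/2}e^{-cs^2}\,ds$,
which is bounded in terms of $B$ and $\phi$. \hfill$\Box$

\end{document}
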